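\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\srank}{\operatorname{srank}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pihat}{\widehat{\pi}}

\begin{document}

\title[A short proof of the refinements of Ramanujan's congruence]
{A Short Proof of the Berkovich--Garvan Refinements of
Ramanujan's Partition Congruence Modulo $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P81, 11P83; Secondary 05A17, 05A19}
\keywords{partitions, $5$-cores, abacus, cranks, Stanley's statistic, BG-rank}

\begin{abstract}
Andrews showed that Ramanujan's congruence $p(5n+4)\equiv0\pmod5$ survives when
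Stanley's statistic $\srank$ is fixed modulo $4$. Berkovich and Garvan explained
this by three statistics, the St-crank, the $2$-quotient-rank and the $5$-core
crank, and strengthened it by fixing the BG-rank. We give a short proof of their
results, with the BG-rank fixed for all three statistics.

The hardest case, the $5$-core crank, follows from one rule: place the five
abacus runners of a partition on a pentagon, and slide each by twice the sum of
the levels of the two opposite runners. No formula for the srank or the BG-rank
in terms of the $5$-core and $5$-quotient is needed. The other two statistics
are treated together, by a single generating function.
\end{abstract}

\maketitle

\section{Introduction}

Write $p(n)$ for the number of partitions of $n$. The first of Ramanujan's three
congruences is
\begin{equation}\label{ram}
p(5n+4)\equiv0\pmod5.
\end{equation}
Call a statistic \emph{equidistributed} on a finite set if it falls into each
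residue class mod $5$ equally often. Dyson \cite{Dyson} conjectured that his rank
is equidistributed on the partitions of $5n+4$, and Atkin and Swinnerton-Dyer
\cite{ASD} proved this. The crank of Andrews and Garvan \cite{AG} has the same
property. So has the $5$-core crank of Garvan, Kim and Stanton \cite{GKS}, whose
proof is bijective.

Let $\pi=(\lambda_1,\lambda_2,\dots)$ be a partition of $\abs\pi$, with conjugate
$\pi'$ and with $\mathcal O(\pi)$ odd parts. Stanley \cite{Stan} studied the even
integer
\[
\srank(\pi)=\mathcal O(\pi)-\mathcal O(\pi').
\]
If $p_i(n)$ counts the partitions of $n$ with $\srank\equiv i\pmod4$, then a
theorem of Andrews \cite{And} states that
\begin{equation}\label{andrews}
p_0(5n+4)\equiv p_2(5n+4)\equiv0\pmod5.
\end{equation}
Answering his question, Berkovich and Garvan \cite[Theorems 2.2, 3.1, 4.1]{BG1}
proved that the St-crank, the $2$-quotient-rank and the $5$-core crank are each
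equidistributed on both of the sets counted in \eqref{andrews}. (The definitions
are recalled in Sections 2 and 3.) They also introduced the BG-rank
\[
\BG(\pi)=\sum_{(i,k)\in\pi}(-1)^{i+k}=\sum_{\lambda_i\text{ odd}}(-1)^{i+1},
\]
where $(i,k)$ is the cell in row $i$ and column $k$ of the diagram. This cell
contributes $(-1)^{k+1}-(-1)^{i+1}\equiv1-(-1)^{i+k}\pmod4$ to the srank, so
\begin{equation}\label{srbg}
\srank(\pi)\equiv\abs\pi-\BG(\pi)\pmod4.
\end{equation}
Hence each set counted in \eqref{andrews} is a disjoint union of sets of the form
\[
\mathcal P_j(N)=\{\pi:\ \abs\pi=N,\ \BG(\pi)=j\}.
\]

Our aim is a short proof of the following two statements, for all $j\in\Z$.
\begin{itemize}
\item[(A)] The St-crank and the $2$-quotient-rank are equidistributed on
$\mathcal P_j(N)$ whenever $N-j(2j-1)\equiv1,3$ or $4\pmod5$.
\item[(B)] The $5$-core crank is equidistributed on $\mathcal P_j(5n+4)$.
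\end{itemize}
Since $j(2j-1)\equiv0,1$ or $3\pmod5$, statement (A) covers $N=5n+4$ for every
$j$. By \eqref{srbg}, then, (A) and (B) contain the three theorems quoted above.
For the $2$-quotient-rank, (A) is \cite[Theorem 7.1]{BG1}, and (B) is
\cite[Theorem 4.1]{BG2}.

The difficult statistic is the $5$-core crank. The proof in \cite{BG1} changes
variables to the $\alpha$-vectors of \cite{GKS}, establishes formulas for the
srank in terms of the core and the quotient \cite[Sections 5, 6]{BG1}, and then
chooses a permutation of the quotient that makes these formulas invariant under
rotation of the $\alpha$-vector. The proof in \cite{BG2} follows the same plan
with a formula for the BG-rank. Recently Xiong \cite[Section 2]{Xiong} gave a
quick derivation of that formula from beta-sets, keeping the $\alpha$-vectors and
the matching of signs under rotation. We dispense with all three steps. Our map
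slides whole abacus runners by even distances, and this cannot change the
BG-rank. On $5$-cores, one of its five branches is the map of \cite{GKS} that is
called $\theta$ in \cite[Section 3.4]{BG1}. The observation behind our proof is
that, in suitable coordinates, $\theta$ is multiplication by a quadratic Gauss
sum and is the identity modulo $2$.

For (A) the gain is more modest. We use Boulet's dissection of a diagram
\cite{Boulet} to show that the two statistics have the same generating function
on each BG-rank class. One evaluation at a fifth root of unity then replaces the
separate ones in \cite[Sections 2, 7]{BG1}. That evaluation is already short and
is not ours: it is due to Hammond and Lewis \cite{HL}, by the method of
\cite{G88}.

Section 2 proves (A). Section 3 sets up the abacus and Section 4 proves (B);
these two sections are independent of Section 2 and quote no outside results.

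\section{The St-crank and the $2$-quotient-rank}

Put $(a_1,\dots,a_r;q)_\infty=\prod_{s=1}^r\prod_{m\ge0}(1-a_sq^m)$. We quote
three classical results. The first is Jacobi's triple product identity
\begin{equation}\label{jtp}
\sum_{m\in\Z}z^mq^{m(m-1)/2}=(q,-z,-q/z;q)_\infty .
\end{equation}
The second concerns the crank. If $\pi$ has no ones, $\crank(\pi)$ is its largest
part (zero for the empty partition). If $\pi$ has $f>0$ ones, $\crank(\pi)$ is
the number of parts exceeding $f$, minus $f$. By \cite{AG},
\begin{equation}\label{crank}
C(x,q):=\sum_\pi x^{\crank(\pi)}q^{\abs\pi}
=(1-x)q+\frac{(q;q)_\infty}{(xq,q/x;q)_\infty}.
\end{equation}
The third is Littlewood's bijection \cite[Section 2.7]{JK} between partitions
$\pi$ and triples $(\kappa,\pihat_0,\pihat_1)$, where $\kappa$ is a staircase
$(h,h-1,\dots,1)$, $h\ge0$, and $\pihat_0,\pihat_1$ are arbitrary partitions.
Here $\kappa$ is obtained from $\pi$ by deleting dominoes, and
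$\abs\pi=\abs\kappa+2\abs{\pihat_0}+2\abs{\pihat_1}$.

The \emph{$2$-quotient-rank} of $\pi$ is the number of parts of $\pihat_0$ minus
the number of parts of $\pihat_1$. The \emph{St-crank} is
\[
\St(\pi)=\crank(\pi_1)+\tfrac12\srank(\pi)+\Psi(\pi).
\]
Here $k$ occurs $\lfloor f/2\rfloor$ times in $\pi_1$ if $2k$ occurs $f$ times in
$\pi$, and $\Psi$ is the indicator of the partitions of \emph{type B}. These are
$(3,1)$ and the partitions with no repeated even part and at least two ones, in
which $\lambda_1-\lambda_2\ge2$ and $\lambda_1-2,\lambda_2$ are not equal even
numbers. (The further condition $\abs\pi\neq4$ imposed on the latter in
\cite{BG1} is automatic.)

\begin{lemma}\label{gf}
If $s$ is either the $2$-quotient-rank or the St-crank, then
\begin{equation}\label{gfid}
\sum_\pi z^{\BG(\pi)}x^{s(\pi)}q^{\abs\pi}
=\frac{\sum_{j\in\Z}z^jq^{j(2j-1)}}{(xq^2,q^2/x;q^2)_\infty}.
\end{equation}
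\end{lemma}

\begin{proof}
Deleting a domino does not change the BG-rank. The staircases have BG-ranks
$j=0,1,-1,2,-2,\dots$ and sizes $j(2j-1)$. So for the $2$-quotient-rank,
\eqref{gfid} is immediate from Littlewood's bijection, as in \cite{BG1,CJW}.

For the St-crank, give $\pi$ the weight $z^{\BG(\pi)}x^{\srank(\pi)/2}q^{\abs\pi}$.
Let $D_e$ and $D_o$ be the total weights of the partitions with no repeated even
part and with no repeated odd part. Inserting two parts equal to $k$ multiplies
the weight by $q^{2k}$ if $k$ is even and by $xq^{2k}$ if $k$ is odd. Hence
$D_e/(q^4;q^4)_\infty=D_o/(xq^2;q^4)_\infty$, both sides being the total weight
of all partitions.

Following \cite{Boulet}, cut a partition with no repeated odd part into blocks of
two consecutive columns. The column lengths in a block are $(k,k)$ or $(k,k-1)$,
with $k\ge1$. Every finite multiset of blocks in which no $(k,k-1)$ is repeated
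arises exactly once, and the weight is the product of the weights of the blocks.
The block $(k,k)$ has weight $q^{2k}$ for even $k$ and $q^{2k}/x$ for odd $k$. The
block $(k,k-1)$ has one odd row and one odd column, and weight
$z^{(-1)^{k+1}}q^{2k-1}$. Therefore
\[
D_o=\frac{(-zq,-q^3/z;q^4)_\infty}{(q^4,q^2/x;q^4)_\infty},\qquad
D_e=\frac{(-zq,-q^3/z;q^4)_\infty}{(xq^2,q^2/x;q^4)_\infty}.
\]

If $\Psi$ were omitted from the St-crank, the left side of \eqref{gfid} would be
$C(x,q^4)D_e$. The partitions of type B are obtained, once each, from the
partitions with no repeated even part by adding $2$ to the largest part and
appending two ones, the empty partition being sent to $(3,1)$. (This is
Bijection 2 of \cite{BG1} in another form.) The operation adds two dominoes, two
odd rows and two odd columns, so type B has total weight $q^4D_e$. As $\pi_1$ is
empty for these partitions, $\Psi$ contributes the correction $(x-1)q^4D_e$. By
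\eqref{crank}, the left side of \eqref{gfid} is
\[
\bigl(C(x,q^4)+(x-1)q^4\bigr)D_e
=\frac{(q^4,-zq,-q^3/z;q^4)_\infty}{(xq^2,q^2/x;q^2)_\infty},
\]
and \eqref{jtp} finishes the proof.
\end{proof}

\begin{theorem}\label{thmA}
If $N-j(2j-1)\equiv1,3$ or $4\pmod5$, then the St-crank and the
$2$-quotient-rank are each equidistributed on $\mathcal P_j(N)$.
\end{theorem}

\begin{proof}
Let $\xi$ be a primitive fifth root of unity. By \eqref{jtp},
\[
\frac1{(\xi q^2,q^2/\xi;q^2)_\infty}
=\frac{(q^2,\xi^2q^2,q^2/\xi^2;q^2)_\infty}{(q^{10};q^{10})_\infty}
=\frac{\sum_{m\in\Z}(-\xi^2)^mq^{m(m-1)}}{(1-\xi^2)(q^{10};q^{10})_\infty}.
\]
The terms with $m\equiv3\pmod5$ cancel in pairs under $m\mapsto1-m$, and all
other terms have $m(m-1)\equiv0$ or $2\pmod5$. Thus Lemma \ref{gf} gives
$\sum_{\pi\in\mathcal P_j(N)}\xi^{s(\pi)}=0$. Since the minimal polynomial of
$\xi$ is $1+x+x^2+x^3+x^4$, the five residues of $s$ occur equally often.
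\end{proof}

Written out, the hypothesis is $N\equiv1,3,4$ for $j\equiv0,3$; $N\equiv0,2,4$
for $j\equiv1,2$; and $N\equiv1,2,4$ for $j\equiv4\pmod5$. These are exactly the
cases of \cite[Theorem 7.1, Corollary 7.2]{BG1}.

\section{Runners}

\subsection{Preliminaries}
We use the abacus of James \cite{JK}. A \emph{runner} is a subset $R$ of a
residue class mod $5$ that is bounded above and contains all sufficiently
negative members of the class. Its elements are \emph{beads}. Move a bead from
$b$ to a vacant position $b-5$, and repeat for as long as possible. The result is
a set $\{h-5,h-10,\dots\}$. We call $h$ the \emph{level} of $R$ and the number of
moves its \emph{weight}. For any integer $d$, the \emph{slide} $R+d$ is a runner
with level $h+d$ and the same weight.

From now on the index $k$ runs through $-2,-1,0,1,2$ and is read mod $5$. The
runners of a partition $\pi$ are the five residue classes of the set
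\[
B(\pi)=\{\lambda_i-i-2:\ i\ge1\},
\]
where $\lambda_i=0$ for large $i$. Let $W(\pi)$ be their total weight, which is
zero exactly when $\pi$ is a $5$-core, and write their levels as
\[
v_k=5n_{k+2}+k .
\]
Then $(n_0,\dots,n_4)$ is the $n$-vector of \cite{GKS,BG1}. For
$\abs\pi\equiv4\pmod5$ the \emph{$5$-core crank}, normalized as in
\cite[Section 3.4]{BG1}, is
\begin{equation}\label{c5}
c_5(\pi)\equiv2(1+n_0-n_1-n_2+n_3)\pmod5.
\end{equation}
The next lemma is standard \cite{JK,GKS}.

\begin{lemma}\label{abacus}
Five runners are the runners of a partition $\pi$, necessarily unique, if and
only if their levels $v_k$ are distinct mod $5$ and have sum zero. In that case
\begin{equation}\label{size}
\abs\pi=\tfrac1{10}\norm v^2-1+5W(\pi),\qquad\text{where }\norm v^2=\sum_kv_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Ignore all positions below some very negative integer. The union of five runners
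in distinct classes has the form $B(\pi)$ if and only if it has as many beads as
$B(\emptyset)$, and then $\abs\pi$ is the difference between the two sums of
beads. The runners of $\emptyset$ have levels $k$ and weight $0$. A runner of
level $5n+k$ and weight $W$ has $n$ more beads than the runner of $\emptyset$ in
its class, and its sum of beads is greater by
\[
kn+\tfrac52n(n-1)+5W=\tfrac1{10}\bigl((5n+k)^2-k^2\bigr)-\tfrac52n+5W.
\]
Now add over the five runners, using $\sum k=0$ and $\sum k^2=10$.
\end{proof}

\subsection{Even slides}
The following lemma is all that we need to know about the BG-rank. It is close to
the invariance of cores under Fayers' action of the affine symmetric group
\cite[Lemma 3.1]{Fayers}. The BG-rank is also expressed as a signed count of
beads in \cite{BG2,Xiong}.

\begin{lemma}\label{slide}
If the runners of $\pi$ are obtained by sliding each runner of a partition $\mu$
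by an even distance, then $\BG(\pi)=\BG(\mu)$.
\end{lemma}

\begin{proof}
For a runner $R$, the series $f_R(t)=\sum_{b\in R}t^{-b}$ is a Laurent polynomial
divided by $1-t^5$, so this rational function has a value at $t=-1$. Since
$f_{R+d}(t)=t^{-d}f_R(t)$, an even slide does not change that value. The sum of
$f_R(t)$ over the runners of $\pi$ is
\[
\frac{t^3}{1-t}+\sum_{\lambda_i>0}t^{i+2}\bigl(t^{-\lambda_i}-1\bigr),
\]
and at $t=-1$ this equals $2\BG(\pi)-\frac12$.
\end{proof}

\section{Ramanujan's congruence, the pentagon and the $5$-core crank}

Let $L$ be the set of integer vectors $w=(w_{-2},\dots,w_2)$ with sum zero,
pictured on the vertices of a pentagon. Note that $\norm w^2$ is even for
$w\in L$. Define
\[
(Tw)_k=w_{k+2}+w_{k-2}-w_{k+1}-w_{k-1}.
\]
The matrix $T$ is symmetric, kills constant vectors and maps $L$ into $L$. If $S$
is the cyclic shift, then $T=S^2+S^{-2}-S-S^{-1}$ is, up to sign, the quadratic
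Gauss sum mod $5$, and squaring gives $T^2=5I-(I+S+S^2+S^3+S^4)$. Hence, for
$w\in L$,
\begin{gather}
T^2w=5w,\qquad \norm{Tw}^2=5\norm w^2,\label{T1}\\
(Tw)_k=w_k+2(w_{k+2}+w_{k-2}),\label{T2}\\
(Tw)_k\equiv-\sum_l(k-l)^2w_l\equiv2k\sum_llw_l-\sum_ll^2w_l\pmod5.\label{T3}
\end{gather}
We also need the two vectors
\[
a=(-1,-2,0,2,1),\qquad b=Ta=(3,4,0,-4,-3).
\]
The entries of $a$ are distinct mod $5$, while $b_k\equiv k\pmod5$ and
$\norm b^2=50$.

Now take any partition $\mu$ and any $c\in\Z/5\Z$. At vertex $k$ place the runner
of $\mu$ whose level $w_k$ satisfies
\begin{equation}\label{place}
w_k\equiv a_k+2c\pmod5,
\end{equation}
and \emph{slide it by $2(w_{k+2}+w_{k-2})$}. By \eqref{T2} the new levels form
the vector $v=Tw\in L$, and $v_k\equiv(Ta)_k\equiv k\pmod5$. By
Lemma \ref{abacus} the new runners are those of a partition, which we call
$\Theta(\mu,c)$.

\begin{theorem}\label{thmB}
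The map $(\mu,c)\mapsto\pi=\Theta(\mu,c)$ is a bijection from the set of all such
pairs onto the set of partitions of size $\equiv4\pmod5$, and
\[
\abs\pi=5\abs\mu+4-20W(\mu),\qquad \BG(\pi)=\BG(\mu),\qquad c_5(\pi)\equiv c\pmod5.
\]
Consequently the $5$-core crank is equidistributed on $\mathcal P_j(5n+4)$ for
all $j$ and $n$.
\end{theorem}

\begin{proof}
Slides preserve weights, so the formula for $\abs\pi$ follows from \eqref{size}
and \eqref{T1}. The slides are even, so $\BG(\pi)=\BG(\mu)$ by Lemma \ref{slide}.

Conversely, let $\pi$ be any partition of size $\equiv4\pmod5$, and write its
levels as $v=b+5y$ with $y\in L$. By \eqref{size},
\[
\abs\pi=4+b\cdot y+\tfrac52\norm y^2+5W(\pi)\equiv4+\sum_lly_l\pmod5,
\]
so $\sum ly_l\equiv0\pmod5$. By \eqref{T1}, the only solution of $Tw=v$ in $L$ is
$w=a+Ty$. By \eqref{T3},
\[
w_k\equiv a_k-\sum_ll^2y_l\pmod5,
\]
so \eqref{place} holds for exactly one residue, namely $c\equiv2\sum l^2y_l$. In
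particular the $w_k$ are distinct mod $5$. Sliding the runner of level $v_k$ back
to level $w_k$ therefore gives a partition $\mu$, and $(\mu,c)$ is the unique
preimage of $\pi$.

Finally, the $n$-vector of $\pi$ is $(1,1,0,-1,-1)+y$, so \eqref{c5} gives
\[
c_5(\pi)\equiv2(y_{-2}-y_{-1}-y_0+y_1)\equiv2\sum_l(l^2+l-1)y_l
\equiv2\sum_ll^2y_l\equiv c\pmod5.
\]
The size and the BG-rank of $\Theta(\mu,c)$ do not depend on $c$. Thus
$\mathcal P_j(5n+4)$ is a disjoint union of five-element sets
$\{\Theta(\mu,c):c\in\Z/5\Z\}$, and on each of them the $5$-core crank takes
every residue once.
\end{proof}

Table \ref{tab} carries out the construction for $\mu=(1)$, whose levels are
$3,-1,0,1,-3$. It produces the five $5$-cores of $9$, all of BG-rank $1$. The
other $25$ partitions of $9$ come from the five hooks $\mu$ of size $5$, for which
$W(\mu)=1$. Three of these hooks have BG-rank $1$ and two have BG-rank $-1$, so
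$p_0(9)=20$ and $p_2(9)=10$.

\begin{table}[ht]
\caption{The partitions $\Theta((1),c)$}\label{tab}
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|}
\hline
c & w & v=Tw & \Theta((1),c)\\
\hline
0 & (-1,3,0,-3,1) & (-7,-1,0,1,7) & (5,1,1,1,1)\\
1 & (1,0,-3,-1,3) & (-7,4,5,1,-3) & (3,3,1,1,1)\\
2 & (3,-3,-1,1,0) & (3,-1,5,1,-8) & (3,2,1,1,1,1)\\
3 & (0,-1,1,3,-3) & (8,-1,-5,1,-3) & (6,2,1)\\
4 & (-3,1,3,0,-1) & (3,-1,-5,-4,7) & (5,2,2)\\
\hline
\end{array}
\]
\end{table}

Combining Theorems \ref{thmA} and \ref{thmB} with \eqref{srbg}, we recover the
three interpretations of \eqref{andrews} found in \cite{BG1}.

\begin{corollary}
Let $i=0$ or $2$. The St-crank, the $2$-quotient-rank and the $5$-core crank are
each equidistributed on the partitions of $5n+4$ with $\srank\equiv i\pmod4$.
\end{corollary}

The case $W(\mu)=0$ of Theorem \ref{thmB} also shows that, for each BG-rank, there
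are five times as many $5$-cores of $5n+4$ as of $n$. By \eqref{srbg} this
contains the corresponding statement for the srank mod $4$ in
\cite[Section 4]{BG1}.

Our proof of Theorem \ref{thmA} is not bijective. Berkovich and Garvan raised the
matter of a combinatorial proof of the congruences that it implies, and we end
with a special form of their question.

\medskip
\noindent\textbf{Problem.} Can the divisibility of $\abs{\mathcal P_j(N)}$ by $5$,
in the cases of Theorem \ref{thmA} with $N\not\equiv4\pmod5$, be proved by sliding
runners?

\end{document}
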